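\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\HH{{\mathbb H}}
\def\cO{{\mathcal O}}
\def\cH{{\mathcal H}}
\def\cE{{\mathcal E}}

\begin{document}
\title{\bf Formality of Hilbert Modular Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every Hilbert modular variety is formal, in all dimensions and at all levels. We determine its rational homotopy type. It is that of $(\P^1)^n$ minus a point, wedged with an explicit collection of spheres. For groups with elliptic elements this gives a closed formula for the ranks of all higher homotopy groups.

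More generally, we prove formality for the arithmetic subgroups of $SL_2(F)$, where $F$ is any number field without a CM subfield. We also prove it for all irreducible cocompact lattices in products of at least two copies of $PSL_2(\R)$ and $PSL_2(\C)$. When $F$ has a complex place, the quotient is not an algebraic variety. Our tool is the ideal of differential forms that have positive degree along every factor of the symmetric space.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

A space is formal if its algebra of differential forms is quasi-isomorphic to its cohomology ring. For such a space all Massey products vanish, and the cohomology ring determines the minimal model of Sullivan \cite{Su}. Deligne, Griffiths, Morgan and Sullivan \cite{DGMS} proved that compact K\"ahler manifolds are formal. This includes the compact Shimura varieties. Open varieties need not be formal. Their rational homotopy types were studied by Morgan \cite{Mo} in terms of a compactification and its boundary.

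The most classical open Shimura varieties of higher dimension are the Hilbert modular varieties. Their cohomology was computed by Harder \cite{Ha1}, see also \cite{Fr}. Later he treated $GL_2$ over an arbitrary number field \cite{Ha2}. Our aim is to determine their rational homotopy type, which to our knowledge was not known in dimension $n\geq3$.

Let us recall the general criteria that are available. A smooth variety is formal if its $j$-th cohomology is pure of weight $\alpha j$ for a fixed $\alpha\neq0$, by Dupont \cite{Du} and Cirici and Horel \cite{CH}. This does not apply here. A Hilbert modular variety of dimension $n\geq2$ has Chern classes of degree $2$ and weight $2$, and Eisenstein classes of degree $n$ and weight $2n$ (see \cite{Fr}). There are also criteria in terms of connectivity and dimension, due to Halperin and Stasheff \cite{HS} and Miller \cite{Mi}. Among Hilbert modular varieties they cover only the surfaces. Already for threefolds they leave open whether a Massey product of three Chern classes can be a non-zero Eisenstein class of degree $5$.

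We use the following notation. Let $F$ be a number field of degree $e$ with $r$ infinite places. For an infinite place $v$ put $e_v=[F_v:\R]$, and let $\HH_v$ be the hyperbolic space of dimension $e_v+1$. Put
\[
\HH=\prod_v\HH_v,\qquad G=\prod_vPSL_2(F_v),\qquad D=\dim\HH=e+r .
\]

\begin{theorem}\label{thm main}
Assume that $F$ contains no CM field. This holds, in particular, when $F$ has a real place. Let $\Gamma\subset G$ be commensurable with the image of $SL_2(\cO_F)$. Then $X=\Gamma\backslash\HH$ is formal over $\Q$.
\end{theorem}

When $F$ is totally real, the answer can be made explicit. Let $h$ be the number of cusps of $\Gamma$. Let $g$ be the dimension of the space of harmonic cusp forms on $X$. These come from the cusp forms of weight $(2,\dots,2)$ that are holomorphic or anti-holomorphic in each variable.

\begin{theorem}\label{thm hilbert}
Let $F$ be totally real of degree $n\geq2$. Then the Hilbert modular variety $X$ has the same minimal model over $\Q$ as the wedge of $(\P^1(\C))^n-\{point\}$ with $m_j$ spheres of dimension $j$ for each $j$, where
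\[
\sum_jm_jt^j=g\,t^n+h\,t^n(1+t)^{n-1}-t^{2n-1}.
\]
\end{theorem}

For compact quotients there is no condition on a field.

\begin{theorem}\label{thm compact}
Let $\Gamma$ be an irreducible cocompact lattice in $PSL_2(\R)^a\times PSL_2(\C)^b$, with $a+b\geq2$. Then the associated locally symmetric space is formal over $\Q$.
\end{theorem}

For $b=0$ the last theorem follows from \cite{DGMS}. For $b>0$ the symmetric space is not Hermitian, and Miller's theorem covers only finitely many pairs $(a,b)$.

The condition on $F$ in Theorem \ref{thm main} cannot simply be dropped. The group of the Borromean rings is commensurable with $PSL_2(\Z[i])$ (see \cite{MR}), and it has a non-trivial Massey product \cite{Mas}. We do not decide the case where $F$ contains a CM field and $r\geq2$.

Let us describe the method. A form on $\HH$ has a separate degree along each factor. This grading was used by Matsushima and Shimura \cite{MS} for harmonic forms. We apply it to all forms, and consider the ideal $I$ of forms that have positive degree along every factor. The volume form of any factor multiplies $I$ to zero, and it does so on the level of forms. We prove that the non-invariant cohomology classes have representatives in $I$, and that the exact parts of their products have primitives in $I$. After that the invariant classes do not interact with the others. The remaining products have degree at least $D-1$, where they can be controlled at the cusps.

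In Section 1 we recall the facts that we use. In Section 2 we study the ideal $I$. The key statement there is Theorem \ref{thm moving}. In Subsections 3.1 and 3.2 we prove Theorem \ref{thm main}, and in Subsection 3.3 we prove Theorem \ref{thm compact}. In Subsection 3.4 we prove Theorem \ref{thm hilbert} and compute homotopy groups.

\section{Formality and harmonic forms}

\subsection{Formal spaces}

\begin{definition}
A commutative differential graded algebra is \emph{formal} if it is connected by a chain of quasi-isomorphisms to one with zero differential. A space is formal over $\Q$, or over $\R$, if its algebra of polynomial forms with these coefficients is formal.
\end{definition}

For a connected space with finite-dimensional cohomology, formality over $\R$ implies formality over $\Q$ (see \cite{Su}, \cite{HS}). Over $\R$ one may use the smooth forms of a manifold. For the quotient of a manifold by a finite group one may use the invariant smooth forms. A finite wedge of simply connected formal spaces of finite type is formal \cite{HS}.

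\subsection{Square integrable forms}

Let $M$ be a complete oriented Riemannian manifold. Let $\delta$ be the formal adjoint of $d$, and put $\Delta=d\delta+\delta d$. We use the following standard facts (see \cite{dR}).

The operator $\Delta$ is essentially self-adjoint on compactly supported forms. If $\zeta$ and $\Delta\zeta$ are square integrable, then so is $d\zeta$. A square integrable form with $\Delta\alpha=0$ satisfies $d\alpha=\delta\alpha=0$. We denote by $P$ the orthogonal projection onto these harmonic forms.

\begin{lemma}\label{lem kodaira}
If $w$ is smooth, closed and square integrable, then $w-Pw$ is exact.
\end{lemma}
\begin{proof}
By Kodaira's decomposition, $w-Pw$ is an $L^2$-limit of differentials of compactly supported forms. So its integral against every closed compactly supported form is zero. By Poincar\'e duality it is exact.
\end{proof}

On an arithmetic quotient of a symmetric space, the square integrable harmonic forms make up a finite-dimensional space, and their coefficients are automorphic forms \cite{BG}. An automorphic form whose constant terms vanish decreases rapidly at the cusps, together with all its derivatives \cite{HC}.

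\section{Forms on a product of hyperbolic spaces}

From now on $r\geq2$. In this Section, $\Gamma$ is torsion-free, $X=\Gamma\backslash\HH$, and $A$ is the algebra of smooth real forms on $X$.

\subsection{Definition and properties}

In this Subsection $\Gamma$ may be any irreducible lattice in $G$. Irreducibility means that $\Gamma\cdot PSL_2(F_v)$ is dense in $G$ for every $v$. It holds for the groups of Theorem \ref{thm main}.

Every form is a sum of components of \emph{multidegree} $(p_v)$, where $0\leq p_v\leq e_v+1$ is the degree along $\HH_v$. We have $d=\sum d_v$ and $\delta=\sum\delta_v$, where $d_v$ raises $p_v$ by one and $\delta_v$ lowers it by one. Operators attached to different places anticommute. Hence $\Delta$ preserves the multidegree, and so does $P$.

\begin{definition}
Let $I_m\subset A$ consist of the forms all of whose components have $p_v\geq m$ for every $v$. Put $I=I_1$. Let $q$ be the projection of $A$ onto the components that have $p_v=0$ for some $v$. Thus $\ker q=I$.

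Let $\omega_v$ be the volume form of $\HH_v$. Let $R\subset A$ be the algebra generated by the $\omega_v$. It is the algebra of all $G$-invariant forms. We write $R^+$ and $R^{<D}$ for its parts of positive degree and of degree less than $D$.
\end{definition}

The ideal $I$ is zero in degrees less than $r$. By comparing multidegrees we obtain
\begin{equation}\label{eq ideal}
dI\subset I,\qquad \delta I_2\subset I,\qquad I\wedge I\subset I_2,\qquad R^+\wedge I=0,\qquad R\cap I=R^D .
\end{equation}

\begin{lemma}[compare \cite{MS}]\label{lem harmonic}
The space of square integrable harmonic forms on $X$ is $R\oplus\cH$, where $\cH$ is spanned by the harmonic forms with $1\leq p_v\leq e_v$ for every $v$. In particular, $\cH\subset I$.
\end{lemma}
\begin{proof}
The elements of $R$ are parallel, and $X$ has finite volume. Conversely, let $\alpha$ be harmonic, square integrable and of a single multidegree. Then $d_v\alpha=\delta_v\alpha=0$ for all $v$. If $p_v=0$, then $\alpha$ does not depend on the coordinate in $\HH_v$. So it is invariant under $PSL_2(F_v)$ and under $\Gamma$, and therefore $\alpha\in R$. If $p_v=e_v+1$, we apply the same argument to $*\alpha$.
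\end{proof}

\subsection{The cusps}

For the rest of this Section, $F$ contains no CM field, and $\Gamma$ has finite index in the image of $SL_2(\cO_F)$.

Write $\HH_v=F_v\times\R_{>0}$, with coordinates $(x_v,y_v)$ and metric $(|dx_v|^2+dy_v^2)/y_v^2$. Put $t=\frac1e\sum_ve_v\log y_v$. Outside a compact set, $X$ is a disjoint union of finitely many cusps. After conjugation by an element of $SL_2(F)$, a cusp $c$ is the quotient of $\{t>t_0\}$ by a group $\Gamma_c$ of transformations
\[
(x_v,y_v)\mapsto(u_vx_v+m_v,\,|u_v|y_v).
\]
The translations in $\Gamma_c$ form a lattice in $F\otimes\R$. The multipliers $u$ are squares of units, and they form a torsion-free subgroup $U$ of finite index in $\cO_F^\times$.

Scaling all $y_v$ by a common factor identifies the cusp with $Y_c\times(t_0,\infty)$. Here $Y_c$ is a closed connected oriented manifold of dimension $D-1$. It is a bundle of $e$-dimensional tori over an $(r-1)$-dimensional torus. The area of $Y_c\times\{t\}$ is proportional to $\exp(-et)$.

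Let $\nu_v$ be the Euclidean volume form of $F_v$, and let $\nu=\bigwedge_v\nu_v$. Let $\Lambda$ be the exterior algebra on the $(r-1)$-dimensional space spanned by the forms $d\log(y_v/y_w)$. The form $\nu$ and the elements of $\Lambda$ are closed and $\Gamma_c$-invariant. The next lemma is a case of Harder's computation \cite{Ha2}. Its arithmetic step is the argument of Artin and Weil \cite{We}.

\begin{lemma}\label{lem cusp}
We have $H^*(Y_c,\R)=\Lambda\oplus(\nu\wedge\Lambda)$.
\end{lemma}
\begin{proof}
The complex cohomology of the fibre has a basis indexed by the subsets $\Sigma\subset\mathrm{Hom}(F,\C)$. The group $U\cong\Z^{r-1}$ acts on the corresponding basis vector by the character $\prod_{\sigma\in\Sigma}\sigma$. A non-trivial character of $U$ has no cohomology. By the Leray spectral sequence, it is enough to show that the character is trivial only when $\Sigma$ is empty or full. These two sets give the forms listed in the lemma.

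Suppose that it is trivial for some other $\Sigma$. Let $n_v$ be the number of elements of $\Sigma$ above $v$. Then $\sum n_v\log|u_v|=0$ on $U$. By Dirichlet's theorem, $n_v/e_v$ does not depend on $v$. It is strictly between $0$ and $1$, so $e_v=2$ and $n_v=1$ for all $v$. Thus complex conjugation $\gamma$ exchanges $\Sigma$ with its complement.

Let $L\subset\C$ be the normal closure of $F$. For $\tau\in\mathrm{Gal}(L/\Q)$, the character of $\tau\Sigma$ is trivial as well. Hence every conjugate of $\gamma$ exchanges $\Sigma$ with its complement. Let $N$ be the normal subgroup generated by the products of two conjugates of $\gamma$. Then $N$ preserves $\Sigma$, and $\gamma$ is central and non-trivial modulo $N$. So $L^N$ is a CM field.

The $N$-orbits on $\mathrm{Hom}(F,L)$ are the embeddings of $F\cap L^N$. Since $\Sigma$ is a union of orbits, $\gamma$ fixes none of them. Therefore $F\cap L^N$ is a totally imaginary subfield of a CM field. It is a CM subfield of $F$, which is a contradiction.
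\end{proof}

This is the only place where the condition on $F$ enters.

\begin{definition}
A form on $X$ is \emph{rapidly decreasing} if on each $Y_c\times(t_0,\infty)$ its coefficients and all their derivatives are $O(\exp(-Nt))$ for every $N$. A form is \emph{tame} if on each cusp it is the sum of a rapidly decreasing form and an element of $\Lambda\oplus(\nu\wedge\Lambda)$.
\end{definition}

The hyperbolic metric, its inverse and their derivatives grow at most exponentially in $t$. So rapid decay may be measured either in the hyperbolic metric or in a product metric. It is preserved by $d$, $\delta$, $q$ and $*$.

\begin{lemma}\label{lem tame}
(i) A closed rapidly decreasing form is the sum of a closed compactly supported form and the differential of a rapidly decreasing form.

(ii) Every cohomology class of $X$ has a tame representative.

(iii) An exact rapidly decreasing form has a tame primitive.
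\end{lemma}
\begin{proof}
Let $\chi$ be a function of $t$ that is supported far out in the cusps and equals $1$ for large $t$.

For (i), a primitive of the form $w$ on the cusps is $\kappa=-\int_t^\infty i_{\partial/\partial t}w$. It is rapidly decreasing, and $w-d(\chi\kappa)$ has compact support.

Now let $\xi$ be a form that is closed far out in the cusps. By Lemma \ref{lem cusp}, it equals $s+d\kappa'$ there, with $s\in\Lambda\oplus(\nu\wedge\Lambda)$. Then $\xi-d(\chi\kappa')$ is tame and has the same differential. This proves (ii). It also proves (iii) for compactly supported forms, and the general case follows from (i).
\end{proof}

\begin{lemma}\label{lem decay}
The elements of $\cH$ are rapidly decreasing.
\end{lemma}
\begin{proof}
Let $\alpha\in\cH$ have a single multidegree. Let $\alpha_0$ be its constant term at a cusp, that is, its average over the translations. It is enough to show that $\alpha_0=0$.

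On $\HH_v$, consider the closed and coclosed translation invariant forms of degree between $1$ and $e_v$. For a real place they have the basis $dx,\,dy$. For a complex place, with $x=x'+ix''$, they have the basis $dx',\,dx'',\,y\,dy$, together with the Hodge duals of these three forms. The basis elements are pointwise orthogonal, and their norms are $y$ or $y^2$.

Since $d_v\alpha_0=\delta_v\alpha_0=0$ for all $v$, the form $\alpha_0$ is a linear combination of products of such basis elements, one for each place. On a fundamental domain of $\Gamma_c$, all $y_v$ are comparable to $\exp(t)$. So if $\alpha_0\neq0$, then $|\alpha_0|^2$ is at least a constant times $\exp(2rt)$ there. Since $2r\geq e$, the form $\alpha_0$ is then not square integrable on the cusp. But it is an average of a square integrable form.
\end{proof}

\subsection{Moving a form into the ideal}

First we solve the Laplace equation in the multidegrees outside $I$. The inequality in the proof is a form of McKean's inequality \cite{McK}, applied to a single factor.

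\begin{lemma}\label{lem green}
Let $f$ be a smooth square integrable form with $qf=f$. Then there is a smooth form $\zeta$ such that $\zeta$ and $d\zeta$ are square integrable and $f-\Delta\zeta\in R$.
\end{lemma}
\begin{proof}
We may fix a multidegree with $p_v=0$. Let $\alpha$ be a form of this multidegree with compact support inside the cusps. The unit vector field $T=y_v\,\partial/\partial y_v$ is $\Gamma_c$-invariant and has divergence $-e_v$. Since $p_v=0$, the covariant derivative of $\alpha$ along $T$ has norm at most $|d_v\alpha|$. Therefore
\[
e_v\|\alpha\|^2=\int_XT\left(|\alpha|^2\right)\leq2\,\|\alpha\|\,\|d_v\alpha\| .
\]
It follows that
\begin{equation}\label{eq gap}
\langle\Delta\alpha,\alpha\rangle\geq\|d\alpha\|^2\geq\|d_v\alpha\|^2\geq\tfrac14\|\alpha\|^2 .
\end{equation}

We claim that $0$ is not in the essential spectrum of $\Delta$ in this multidegree. Otherwise there are compactly supported $\alpha_j$ of norm $1$, tending weakly to $0$, with $\|\Delta\alpha_j\|\to0$. By elliptic estimates and Rellich's lemma, the $\alpha_j$ and their first derivatives tend to $0$ in $L^2$ on compact sets. After cutting them off, we get a contradiction with \eqref{eq gap}.

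So the range of $\Delta$ in this multidegree is the orthogonal complement of its kernel. The kernel lies in $R$ by Lemma \ref{lem harmonic}. Hence $\Delta\zeta=f-Pf$ has a square integrable solution. It is smooth by ellipticity, and $d\zeta$ is square integrable.
\end{proof}

\begin{theorem}[Moving Theorem]\label{thm moving}
Let $\xi$ be a tame form with $d\xi\in I_2$. Then
\[
\xi=\rho+\iota+d\zeta,
\]
where $\rho\in R$, $\iota\in I$, the form $\zeta$ is smooth, and $d\zeta$ is square integrable.
\end{theorem}
\begin{proof}
The form $\xi$ need not be square integrable. We first check that $q\xi$ and $q\delta\xi$ are bounded. This is clear for the rapidly decreasing part. It also holds for the part in $\Lambda$, since $d\log y_v$ has norm $1$ and $\delta\,d\log y_v$ is constant.

An element of $\nu\wedge\Lambda$ is a combination of products $\bigwedge_v\varphi_v$, where $\varphi_v$ is $\nu_v$ or $\nu_v\wedge d\log y_v$. Such a product lies in $I$. Its image under $\delta_v$ also lies in $I$ when $\varphi_v$ has degree at least $2$. If $\varphi_v$ has degree $1$, then $v$ is real and $\varphi_v=dx_v$, so that $\delta_v\varphi_v=0$. Hence both $q$ and $q\delta$ vanish on $\nu\wedge\Lambda$.

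Now apply Lemma \ref{lem green} to $f=q\delta\xi$. From \eqref{eq ideal} we have $qd=qdq$ and $q\delta d\xi=0$. Therefore
\[
\Delta q\xi=q\Delta\xi=qd\delta\xi=qdf .
\]
Since the elements of $R$ are closed, we also have
\[
\Delta qd\zeta=qd\Delta\zeta=qdf .
\]
So $\rho=q(\xi-d\zeta)$ is a square integrable harmonic form with $q\rho=\rho$. By Lemma \ref{lem harmonic} it lies in $R$. Finally, $\iota=\xi-d\zeta-\rho$ lies in the kernel of $q$, which is $I$.
\end{proof}

\section{Rational homotopy types}

\subsection{Representatives of the cohomology classes}

We keep the assumptions of Subsection 2.2. The decomposition of the cohomology in the next proposition is due to Harder \cite{Ha1}, \cite{Ha2}. We give a proof, because we need representatives in $I$.

\begin{proposition}\label{prop cohomology}
(i) The space $R^{<D}\oplus\cH$ maps injectively to $H^*(X,\R)$. In positive degrees, its image is the kernel of the restriction to the cusps.

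(ii) There is a graded space $\cE\subset I$ of closed forms, all of degree at least $e$, such that $R^{<D}\oplus\cH\oplus\cE$ maps isomorphically to $H^*(X,\R)$.

(iii) A closed integrable form of degree $D-1$ is exact.
\end{proposition}
\begin{proof}
For (i), note that on a cusp $\omega_v$ is a constant multiple of $d(\nu_v/y_v^{e_v})$. The form $\nu_v/y_v^{e_v}$ is $\Gamma_c$-invariant and bounded. Together with Lemmas \ref{lem tame} (i) and \ref{lem decay}, this shows that every element of $R^+\oplus\cH$ can be written as $\beta+d\kappa$, where $\beta$ is closed with compact support and $\kappa$ is bounded. In particular, its class restricts to zero on the cusps.

Let $\theta\in R^{<D}\oplus\cH$ be homogeneous and exact. Then $*\theta$ lies in $R^+\oplus\cH$, and we write $*\theta=\beta+d\kappa$ as above. We have $\int\theta\wedge\beta=0$, since $\theta$ is exact. We have $\int\theta\wedge d\kappa=0$ by Stokes' theorem, since $\theta\wedge\kappa$ is bounded and the area of $Y_c\times\{t\}$ tends to $0$. Hence $\|\theta\|=0$.

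A class that restricts to zero on the cusps has a compactly supported representative. By Lemma \ref{lem kodaira} it has a representative in $R\oplus\cH$. Since $H^D(X,\R)=0$, this proves (i).

For (ii), Lemma \ref{lem tame} (ii) and Theorem \ref{thm moving} show that the cohomology is spanned by $R$ and by the closed forms in $I$. So we can choose a graded complement $\cE$ inside $I$. It is zero in degrees $j<r$, because $I$ is. It is zero in degrees $r\leq j<e$ by (i), because $H^j(Y_c,\R)=0$ in these degrees.

For (iii), the integral of the form over $Y_c\times\{t\}$ does not depend on $t$. It is also an integrable function of $t$, so it is zero. Thus the class restricts to zero on the cusps. Now $R$ has no elements of degree $D-1$, and $\cH$ lies in degrees at most $e\leq D-2$. So the class is zero by (i).
\end{proof}

\subsection{Formality of the non-compact quotients}

\begin{proof}[Proof of Theorem \ref{thm main}]
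If $r=1$, then $F=\Q$ and $X$ is homotopy equivalent to a graph. So let $r\geq2$. Assume first that $\Gamma$ is as in Subsection 2.2. Put $E=R^{<D}\oplus\cH\oplus\cE$. We are going to construct a subalgebra $B=E\oplus J$ of $A$ in which $J$ is an acyclic differential ideal.

\emph{Step 1. Products of cusp forms.} Let $W$ be the span of the forms
\[
\alpha\wedge\beta-P(\alpha\wedge\beta),
\]
where $\alpha,\beta\in\cH$ are homogeneous and $\deg\alpha+\deg\beta<D$. The projection $P(\alpha\wedge\beta)$ lies in $I_2$ and has degree less than $D$, so it lies in $\cH$. Hence the elements of $W$ lie in $I_2$ and are rapidly decreasing. They are exact by Lemma \ref{lem kodaira}.

Let $w\in W$. By Lemma \ref{lem tame} (iii) it has a tame primitive $\xi$. By Theorem \ref{thm moving} it has the primitive $\iota=\xi-\rho-d\zeta$ in $I$. For every $\alpha\in\cH$ the form $\alpha\wedge\iota$ is integrable. Indeed, $\alpha\wedge(\xi-\rho)$ is rapidly decreasing, and both $\alpha$ and $d\zeta$ are square integrable. So there is a graded subspace $\Xi\subset I$ such that $d:\Xi\to W$ is bijective and $\cH\wedge\Xi$ consists of integrable forms. The space $W$ lies in degrees from $2r$ to $D-1$, and $\Xi$ lies in degrees from $2r-1$ to $D-2$.

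\emph{Step 2. The top degrees.} Let $S$ be the part of degree $D-1$ of the span of $\cH\wedge\Xi$. By Proposition \ref{prop cohomology} (iii), the closed elements of $S$ are exact. Hence $S+dA^{D-2}$ meets $E^{D-1}$ only in $0$. Choose a subspace $C$ with
\[
A^{D-1}=E^{D-1}\oplus C,\qquad S+dA^{D-2}\subset C .
\]
Choose also a complement $C'$ to the closed forms in $A^{D-2}$, containing $\Xi^{D-2}$. Put
\[
J=W+\Xi+C'+C+A^D .
\]

This is a subcomplex of $A$, and it is acyclic. Indeed, its closed elements of degree $j\leq D-2$ are $W^j=d\,\Xi^{j-1}$. Those of degree $D-1$ are $dA^{D-2}=dC'$. Those of degree $D$ are $A^D=dA^{D-1}=dC$. In particular $E\cap J=0$. We put $B=E\oplus J$.

\emph{Step 3. Multiplication.} We have $B^0=\R$ and $B^1=0$. So the product of an element of $C'+C+A^D$ with an element of $B$ of positive degree lies in $A^D$. For the other products we use \eqref{eq ideal} and the inequalities $D\leq3r\leq4r-2$. They give
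\begin{align*}
R^+\wedge R^+&\subset R^{<D}+A^D,\\
R^+\wedge(\cH+\cE+W+\Xi)&=0,\\
\cH\wedge\cH&\subset\cH+W+A^D,\\
\cE\wedge(\cH+\cE+W+\Xi)&\subset A^D &&(\text{degree at least }e+r),\\
\cH\wedge\Xi&\subset S+A^D &&(\text{degree at least }3r-1),\\
\cH\wedge W&\subset A^D &&(\text{degree at least }3r),\\
(W+\Xi)\wedge(W+\Xi)&\subset A^D &&(\text{degree at least }4r-2).
\end{align*}
Thus $B$ is a subalgebra and $J$ is an ideal in it. Both maps
\begin{equation}\label{eq zigzag}
A\longleftarrow B\longrightarrow B/J
\end{equation}
are quasi-isomorphisms, and the differential of $B/J$ is zero. So $X$ is formal.

\emph{Step 4. General groups.} An arbitrary $\Gamma$ has a torsion-free normal subgroup $\Gamma'$ of finite index, contained in the image of $SL_2(\cO_F)$. The finite group $Q=\Gamma/\Gamma'$ acts on the forms on $\Gamma'\backslash\HH$. It preserves the metric and the multidegree, hence also $R$, $I$, $\cH$ and $W$. Each of $\cE$, $\Xi$, $C$ and $C'$ is obtained by choosing a complement to a $Q$-stable subspace in a $Q$-stable space. By averaging, we can choose all of them $Q$-stable. Then we take $Q$-invariants in \eqref{eq zigzag}.
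\end{proof}

\subsection{Formality of the compact quotients}

Here we use a version of Miller's theorem \cite{Mi} in which parallel forms of low degree are allowed. Degree counts for the transferred higher products appear, for example, in \cite{FKLS}.

\begin{proposition}\label{prop parallel}
Let $M$ be a closed connected oriented Riemannian manifold of dimension $D\leq4k-2$. Assume that every harmonic form of degree less than $k$ is parallel. Then $M/Q$ is formal for every finite group $Q$ of orientation preserving isometries.
\end{proposition}
\begin{proof}
We work with $Q$-invariant forms. Let $\eta$ be the composition of $\delta$ with the Green operator. It vanishes on harmonic forms, and it satisfies $\eta^2=0$ and $\int\eta x\wedge y=\pm\int x\wedge\eta y$.

We recall the homotopy transfer theorem \cite{Me}, \cite{KS}, in its commutative form \cite{CG}. The algebra of forms is quasi-isomorphic to the space of harmonic forms with operations $\mu_n$, $n\geq2$. Here $\mu_n(x_1,\dots,x_n)$ is a signed sum over planar binary rooted trees. One puts the $x_i$ at the leaves, the wedge product at the inner vertices, $\eta$ on the inner edges, and $P$ at the root. It is enough to show that each term vanishes for $n\geq3$.

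Integrate such a term against a harmonic form $x_0$, and assume that all the $x_i$ are homogeneous. The result is attached to a trivalent tree with $n+1$ leaves and $n-2$ inner edges. Up to sign, it does not depend on which leaf is the root. Suppose that it is not zero.

Call two leaves neighbours if they are attached to the same vertex. By a theorem of Chern \cite{Ch}, the product of a parallel form and a harmonic form is harmonic, so it is killed by $\eta$. Therefore two neighbours both have degree at least $k$. A trivalent tree with at least four leaves has two disjoint pairs of neighbours. A leaf without a neighbour has positive degree, since $\eta^2=0$. Hence
\[
D=\sum_{i=0}^n\deg x_i-(n-2)\geq4k+(n-3)-(n-2)=4k-1,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm compact}]
Let $M$ be the quotient by a torsion-free normal subgroup of finite index in $\Gamma$. By Lemma \ref{lem harmonic}, its harmonic forms of degree less than $r=a+b$ lie in $R$, so they are parallel. Since $D=2a+3b\leq4r-2$, Proposition \ref{prop parallel} applies with $k=r$.
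\end{proof}

\subsection{Explicit computations. Homotopy groups}

In this Subsection $F$ is totally real of degree $n\geq2$. Then $e=r=n$ and $D=2n$, and $\cH$ is concentrated in degree $n$.

\begin{proof}[Proof of Theorem \ref{thm hilbert}]
First we find the dimensions of the spaces $\cE^j$, for a group $\Gamma'$ as in Step 4 above. By Proposition \ref{prop cohomology}, for $j>0$ the space $\cE^j$ is isomorphic to the image of the restriction map to $\bigoplus_cH^j(Y_c,\R)$. This image is zero for $0<j<n$, and it consists of the constants for $j=0$.

By Lefschetz duality, the images in degrees $j$ and $2n-1-j$ are the annihilators of each other. So the restriction is onto for $n\leq j\leq2n-2$. For $j=2n-1$ its image consists of the classes with total integral zero. The stabilizer of a cusp in $\Gamma$ fixes $\nu$ and the elements of $\Lambda$. Taking invariants under $\Gamma/\Gamma'$, we find that for $\Gamma$ the space $V=\cH\oplus\cE$ has dimension $m_j$ in degree $j$.

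We have $R^+\wedge V=0$, and $V\wedge V$ lies in degree $2n$. So the classes in $V$ are annihilated by all classes of positive degree. Up to sign, $\omega_v/2\pi$ is the Chern form of the tangent bundle along $\HH_v$, so its class is rational. These classes generate the subring
\[
\Q[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2,\;x_1\cdots x_n).
\]
The annihilator of the classes of positive degree is defined over $\Q$, and its real span contains $V$. So it contains a rational graded complement to this subring. Therefore $H^*(X,\Q)$ is isomorphic, as a ring, to the cohomology of the wedge in the statement.

It remains to note that the wedge is formal. Spheres are formal. On $Z=(\P^1(\C))^n-\{point\}$, take the products of the area forms of the factors. Add to them all forms of degree $2n$ and a complement to the closed forms of degree $2n-1$. As in \eqref{eq zigzag}, this shows that $Z$ is formal. Two formal spaces with isomorphic cohomology rings have the same minimal model.
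\end{proof}

Assume now that $\Gamma$ has an element of finite order other than the identity. This is the case for the image of $SL_2(\cO_F)$. Let $\Gamma_0$ be the subgroup generated by the elements that have a fixed point in $\HH$. It has finite index by the normal subgroup theorem \cite{Mar}. By Armstrong's theorem \cite{Ar}, the variety $\Gamma_0\backslash\HH$ is the universal cover of $X$.

\begin{corollary}
Let $g$ and $h$ be the invariants of $\Gamma_0$, and put $l_k=\dim\pi_{k+1}(X)\otimes\Q$ for $k\geq1$. Then
\[
\frac{\prod_{k\ \mathrm{even}}(1-t^k)^{l_k}}{\prod_{k\ \mathrm{odd}}(1+t^k)^{l_k}}
=(1-t)^n-t^{n-1}\left(g+h(1+t)^{n-1}\right).
\]
\end{corollary}
\begin{proof}
For a simply connected space $Y$, let $\phi_Y$ be the reciprocal of the Poincar\'e series of the rational homology of its loop space. By the Milnor--Moore theorem, the left hand side is $\phi_Y$ for $Y=\Gamma_0\backslash\HH$. By Theorem \ref{thm hilbert}, we may replace $Y$ by the wedge. We have $\phi_{S^j}=1-t^{j-1}$ and $\phi_{Y\vee Y'}=\phi_Y+\phi_{Y'}-1$ (see \cite{FHT}).

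The space $Z$ retracts onto the fat wedge of $n$ copies of $S^2$. By Porter's theorem \cite{Po},
\[
\Omega Z\simeq(\Omega S^2)^n\times\Omega\Sigma^{n-1}(\Omega S^2)^{\wedge n}.
\]
Hence $\phi_Z=(1-t)^n-t^{2n-2}$. Subtracting $\sum_jm_jt^{j-1}$ gives the formula.
\end{proof}

For example, if $n=3$, $h=1$ and $g=0$, then the right hand side is $1-3t+2t^2-3t^3-t^4$. The groups $\pi_2$, $\pi_3$, $\pi_4$ and $\pi_5$ then have ranks $3$, $4$, $5$ and $13$.

\end{document}
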